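\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}

\newtheorem*{prn}{Principle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fR}{\mathfrak R}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\nd}{\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Short Proof of the Regularization Theorem for\\
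Simple Crossings Symplectic Divisors and Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Tehrani, McLean, and Zinger proved that a family of simple crossings symplectic divisors
or varieties can be deformed to a family with compatible standard neighborhoods of all strata.
We give a short, self-contained proof of their theorem in its full parametrized, relative,
and noncompact form.
Near each stratum, the symplectic form is moved along a straight line with one cutoff function.
The neighborhoods are constructed as germs, and a single function then fixes all of their domains.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

By Weinstein's theorem~\cite{We}, a smooth symplectic divisor has a neighborhood modeled on
a Hermitian line bundle with a connection.
When several divisors cross, one would like such a model along each of their intersections,
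with the models of deeper intersections determining the others nearby.
Tehrani, McLean, and Zinger~\cite{TMZ} call this structure a \textsf{regularization}.
It forces the divisors to be symplectically orthogonal, and so it usually does not exist.
The main theorem of~\cite{TMZ} provides one after a deformation of the symplectic form,
as long as the divisors meet positively.
The theorem also covers varieties glued from symplectic manifolds along such divisors.
It is the starting point for smoothing these varieties~\cite{TMZsum} and is used in work on
symplectic cohomology~\cite{GP} and mirror symmetry~\cite{BH}.

The original proof takes up Sections~3--5 of~\cite{TMZ}.
We give a much shorter one, which uses no result of that paper.
It relies on the Inverse Function Theorem, partitions of unity, flows,
the homotopy formula for differential forms, and embeddings of manifolds and
vector bundles into Euclidean spaces.
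It is organized around the following rule.

\begin{prn}
During the construction, compare standard neighborhoods only through their germs at points.
Choose their domains once, at the end.
\end{prn}

\subsection{Earlier work}

Gompf \cite[Lemma~2.3]{Gf} made two positively intersecting symplectic hypersurfaces orthogonal.
McLean \cite[Lemmas~5.3 and~5.14]{Mc} did this for any number of them and constructed
compatible neighborhoods, without parameters.
Theorems~2.13 and~2.17 of~\cite{TMZ} treat divisors and varieties, respectively.
They allow parameters and noncompact strata, preserve regularizations given near the boundary
of the parameter space, and confine the deformation to an arbitrarily small neighborhood
of the strata of codimension at least~4.
Theorem~\ref{main_thm} below contains both statements with all of these features.

Guadagni~\cite{Gu} constructs compatible neighborhoods for orthogonal symplectic submanifolds
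of any codimension.
Zimhony~\cite{Zi} constructs commuting tubular neighborhoods for a class of stratified spaces,
and Karshon, Tukachinsky, and Zimhony~\cite{KTZ} extend Weinstein's theorem to
stratified subspaces.
The sequel~\cite{TMZ2} passes from simple to arbitrary normal crossings by building on
the proof in~\cite{TMZ}; we do not consider that extension.
We know of no proof of the full theorem other than the original one.

\subsection{Comparison of the two proofs}

Like~\cite{TMZ}, we treat the strata one at a time, starting with the deepest.
Each of the four parts of that argument is replaced by a simpler construction.

\begin{enumerate}[label=(\arabic*),leftmargin=*]

\item \emph{Deforming the form.}
In \cite[Section~3]{TMZ}, the form is first linearized along a stratum.
It is then changed in three nested regions, by enlarging its diagonal part,
altering its off-diagonal part, and reducing the diagonal part again.
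These steps are repeated over a compact exhaustion.
We use the straight segment from the given form to the standard one, which is already
symplectic near the stratum, and cut it off once.

\item \emph{Tubular neighborhoods.}
In \cite[Section~4]{TMZ}, the strata are straightened inductively,
two tubular neighborhoods are interpolated, and the results on different components
of the variety are matched pair by pair.
We construct the inverse map instead, with values in a Euclidean space.
All conditions on this map are affine.

\item \emph{Merging.}
The weak regularizations of \cite[Sections~5.1--5.3]{TMZ} must be compatible wherever
they are defined, and so chains of nested open sets are carried through the induction.
Germs at the points of a closed set need no such bookkeeping.

\item \emph{Domains.}
In \cite[Lemma~5.8]{TMZ}, a radius function for each stratum is built by a further induction,
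which controls all overlaps of the neighborhoods.
We use one radius $g\circ h$ for all strata.
Here $h$ is a proper function that is constant in the normal directions near each stratum,
and $g$ is any sufficiently small positive function.

\end{enumerate}

\subsection{Outline and attributions}

Section~\ref{SC_sec} gives the definitions, in a notation that covers divisors and varieties
at once, and states the theorem.
Section~\ref{deform_sec} deforms the symplectic form near one stratum, and
Section~\ref{tube_sec} constructs tubular neighborhoods.
Section~\ref{pf_sec} contains the induction and the choice of domains.

The definitions, the theorem, and the plan of extending over one stratum at a time are
from~\cite{TMZ}, as are the induced models of Section~\ref{coh_subs}.
The fact recorded in Lemma~\ref{lin_lmm} goes back to \cite[Lemma~5.5]{Mc} and
\cite[Lemma~3.2]{TMZ}; we prove it by a binomial expansion.
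Logarithmic cutoffs are classical and appear in \cite[Lemma~3.9]{TMZ}.
The radial primitive and the flow in Section~\ref{deformpf_subs} are those of
Moser~\cite{Mo} and Weinstein~\cite{We}.
Lemmas~\ref{inj_lmm} and~\ref{ext_lmm} are standard, and so is averaging maps
in a Euclidean space and then retracting.
A different way of patching tubular neighborhoods convexly, by
Euler-like vector fields~\cite{BLM}, is used in~\cite{Zi}.
Functions that are constant along tubular fibers come from the theory of
stratified spaces \cite{Ma,Ve}.

\section{Divisors, varieties, and their regularizations}
\label{SC_sec}

Manifolds are second countable and need not be compact. Neighborhoods are open.
We write $[N]=\{1,\ldots,N\}$ and $\cN_MV=TM|_V/TV$.
Every bundle projection is denoted by~$\pi$, and the base of a vector bundle is identified
with its zero section.

\subsection{Configurations and positivity}

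A finite collection of codimension~2 submanifolds $V_i$ of a manifold, each closed as a subset,
is \textsf{transverse} if every point has coordinates $(y,(z_i))$,
with one $z_i\in\R^2$ for each~$V_i$ through the point, in which $V_i=\{z_i=0\}$.

\begin{dfn}\label{conf_dfn}
A \textsf{configuration} is a space $X$ with closed subsets $X_1,\ldots,X_N$ of one of two kinds.
\begin{enumerate}[leftmargin=2.5em]
\item[(D)] $X$ is a manifold and $\{X_i\}_{i\in[N]}$ is a transverse collection in~$X$.
In this case, set $e=0$.
\item[(V)] $X=X_1\cup\ldots\cup X_N$, each $X_i$ is a manifold,
$\{X_i\cap X_j\}_{j\neq i}$ is a transverse collection in~$X_i$, and
$X_i$ and $X_j$ induce the same smooth structure on $X_i\cap X_j$.
In this case, set $e=1$.
\end{enumerate}
\end{dfn}

In both cases, $X$ is locally compact, second countable, and metrizable.
For $I\subset[N]$, let $X_I=\bigcap_{i\in I}X_i$, with $X_\emptyset=X$.
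The manifolds $X_I$ with $|I|\ge e$ are the \textsf{strata}, and those with $|I|=e$ are
the \textsf{sheets}.
Thus $X$ is the only sheet in case~(D), and the sheets in case~(V) are the~$X_i$.
A smooth map or form on~$X$ means one on each sheet, with equal pullbacks to
the intersections of sheets.
Let
\[\cI=\big\{I\subset[N]:|I|>e\big\}.\]

For $I\in\cI$ and $i\in I$, let $L_i=\cN_{X_{I-i}}X_I$, a rank~2 bundle over~$X_I$.
For $J\subset I$, define
\[\cN_I=\bigoplus_{i\in I}L_i,\qquad \cN_{I;J}=\bigoplus_{i\in I-J}L_i,\qquad
\cC_I=\bigcup_{K\subset I,\,|K|=e}\cN_{I;K},\qquad X^I=\bigcup_{K\subset I,\,|K|=e}X_K.\]
By transversality, $\cN_{I;J}=\cN_{X_J}X_I$ if $|J|\ge e$.
The \textsf{normal cone} $\cC_I\subset\cN_I$ is itself a configuration, with strata~$\cN_{I;J}$.
In case~(D), $\cC_I=\cN_XX_I$ and $X^I=X$.

A \textsf{symplectic structure} on~$X$ is a closed 2-form~$\om$ that is nondegenerate on
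every stratum.
It identifies $\cN_{I;J}$ with the $\om$-orthogonal complement of $TX_I$ in~$TX_J$.
This gives isomorphisms
\begin{equation}\label{theta_e}
\theta\colon TX_I\oplus\cN_{I;J}\lra TX_J|_{X_I},\qquad J\subset I,~|J|\ge e,
\end{equation}
which respect the inclusions among the~$X_J$.
It also gives a fiberwise symplectic form~$\Om$, and hence an orientation, on
each of these bundles~$\cN_{I;J}$.

\begin{dfn}\label{pos_dfn}
A symplectic structure is \textsf{positive} if the natural isomorphism
\[\cN_{X_K}X_I\lra\bigoplus_{i\in I-K}\cN_{X_K}X_{K\cup i}\big|_{X_I}\]
preserves orientation for every sheet $X_K$ and every $I\supsetneq K$.
\end{dfn}

Equivalently, the symplectic orientation of each stratum is its intersection orientation in
every sheet containing it.
The positive symplectic structures thus form the spaces $\mathrm{Symp}^+$ of
\cite[Section~2.1]{TMZ}.
Positivity persists along a path of symplectic structures, since no orientation can change.
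We use it only through the following consequence:
\begin{equation}\label{pos_e}
\text{the orientation of $\cN_{I;J}$ is the direct sum of the orientations of its summands $L_i$.}
\end{equation}
To see this, choose a sheet $X_K$ with $K\subset J$.
The bundle $\cN_{X_K}X_I$ is the $\Om$-orthogonal sum of $\cN_{I;J}$ and~$\cN_{X_K}X_J$.
Definition~\ref{pos_dfn} for $I$ and for~$J$ therefore shows that
$\cN_{I;J}\to\bigoplus_{i\in I-J}\cN_{X_K}X_{K\cup i}$ preserves orientation.
Replacing $J$ by $I-i$ shows the same for each summand.

\subsection{Regularizations}

Fix a positive symplectic structure~$\om$ and $I\in\cI$.

\begin{dfn}\label{tube_dfn}
A \textsf{tube} along an open subset $U\subset X_I$ is a map $\Psi\colon D\to X$,
defined on a neighborhood $D$ of~$U$ in~$\cC_I|_U$, with the following properties.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} For $i\in I$ and $v\in D$, we have $\Psi(v)\in X_i$ if and only if $v_i=0$.
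\item\label{T2} For each sheet $X_K$ with $K\subset I$, the map $\Psi$ takes $D\cap\cN_{I;K}$
diffeomorphically onto an open subset of~$X_K$, fixes $U$ pointwise, and induces
the identity on the normal bundle of~$U$.
\end{enumerate}
The tube is \textsf{orthogonal} if $\nd\Psi=\theta$ along~$U$.
\end{dfn}

A tube is a homeomorphism onto an open subset of~$X^I$ and a diffeomorphism on each stratum.

A \textsf{Hermitian structure} $(\rho_i,\nabla^i)$ makes $L_i$ a Hermitian line bundle with
squared norm~$\rho_i$ and unitary connection~$\nabla^i$.
It is \textsf{compatible} if its area form $\Om_i$ equals~$\Om|_{L_i}$.
It determines the 1-form $\lambda_i|_v(\xi)=\Om_i(v,\xi^{\mathrm{ver}})$ on the total space of~$L_i$,
where $\xi^{\mathrm{ver}}$ is the $\nabla^i$-vertical part of~$\xi$.
In a unitary frame, $\lambda_i=x\,\nd y-y\,\nd x+(x^2+y^2)a$ for a 1-form $a$ on the base.
Hermitian structures on all $L_i$ determine the \textsf{standard form}
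\begin{equation}\label{std_e}
\wh\om=\pi^*(\om|_{X_I})+\frac12\sum_{i\in I}\nd\lambda_i
\end{equation}
on~$\cN_I$.
A \textsf{model} for~$\om$ along~$U$ is a tuple $\cR=((\rho_i,\nabla^i)_{i\in I},\Psi)$ of
Hermitian structures over~$U$ and a tube along~$U$ such that $\Psi^*\om=\wh\om$.
Evaluating this equation along~$U$ shows that the tube of a model is orthogonal and
that its Hermitian structures are compatible.

Suppose $J\in\cI$ and $J\subset I$.
Write vectors in $\cN_I$ as $(u,w)$, with $u\in\cN_{I;J}$ and $w=(w_j)_{j\in J}$.
The derivative of a tube in the directions normal to~$X_J$ is
\[\fD_J\Psi(u,w)=\bigg(\Big[\frac{\nd}{\nd s}\Psi(u,sw_j)\Big|_{s=0}\Big]\bigg)_{j\in J}
\in\cN_J|_{\Psi(u)},\qquad u\in D\cap\cN_{I;J}.\]
It is an isomorphism from the pullback of $\bigoplus_{j\in J}L_j$ to $D\cap\cN_{I;J}$
onto $\cN_J|_{X_J\cap\Psi(D)}$.
It preserves the summands and is the identity over~$U$.

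\begin{dfn}\label{reg_dfn}
An \textsf{$\om$-regularization} consists of a model
$\cR_I=((\rho_{I;i},\nabla^{I;i})_{i\in I},\Psi_I\colon D_I\to X)$ along all of~$X_I$
for each $I\in\cI$, such that the following hold for all $J\subset I$ in~$\cI$.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} For $j\in J$, the map $\fD_J\Psi_I$ takes the pullback of
$(\rho_{I;j},\nabla^{I;j})$ to $(\rho_{J;j},\nabla^{J;j})$.
\item\label{R2} For each sheet $X_K$ with $K\subset J$, we have
$\Psi_I=\Psi_J\circ\fD_J\Psi_I$ on $D_I\cap\cN_{I;K}$.
\item\label{R3} For each such $K$, a vector $(u,w)\in\cN_{I;K}$ lies in $D_I$ if and only if
$u\in D_I$ and $\fD_J\Psi_I(u,w)\in D_J$.
\end{enumerate}
\end{dfn}

This is \cite[Definition~2.12(1)]{TMZ} in case~(D) and \cite[Definition~2.15(1)]{TMZ} in case~(V).
The maps $\Psi_{I;i}$ of the latter are the restrictions of $\Psi_I$ to the sheets of~$\cC_I$.
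We have omitted the data indexed by the sheets themselves, which are identity maps.
A family of regularizations indexed by a manifold~$B$ is \textsf{smooth} if, for each~$I$,
the domains form an open subset of $B\times\cC_I$ and all data are jointly smooth.

\subsection{The main theorem}

\begin{thm}[Tehrani--McLean--Zinger]\label{main_thm}
Let $X$ be a configuration and $Z\subset X$ be a closed subset disjoint from every $X_I$ with
$|I|\ge e+2$. Suppose that
\begin{itemize}[leftmargin=*]
\item $B$ is a manifold, possibly with boundary, and $B_0\subset B$ is closed, possibly empty,
\item $(\om_t)_{t\in B}$ is a smooth family of positive symplectic structures on~$X$, and
\item $(\fR_t)$ is a smooth family of $\om_t$-regularizations, defined for $t$ in
a neighborhood of~$B_0$.
\end{itemize}
Then there is a smooth family $(\mu_{t,\tau})_{t\in B,\tau\in[0,1]}$ of 1-forms on~$X$ with
\[\mu_{t,0}=0,\qquad \supp(\mu_{\cdot,\tau})\subset(B-B_0)\times(X-Z),\]
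such that every $\om_{t,\tau}=\om_t+\nd\mu_{t,\tau}$ is a positive symplectic structure,
and there is a smooth family $(\wt\fR_t)_{t\in B}$ of $\om_{t,1}$-regularizations.
For $t\in B_0$, the regularization $\wt\fR_t$ is obtained from $\fR_t$ by restricting its tubes
to smaller domains.
\end{thm}

In the notation of~\cite{TMZ}, take $B_0=\overline{N'(\partial B)}$.
Theorem~2.13 there is case~(D) with $Z=\overline{X^*}$.
Theorem~2.17 there is case~(V) with $Z=\bigcup_i\overline{X_i^*}$;
this set is allowed because $\overline{X_i^*}\cap X_I=\overline{X_i^*}\cap X_{I\cup i}$.
The last sentence of Theorem~\ref{main_thm} gives the equivalence of $\wt\fR_t$ and $\fR_t$
over $N'(\partial B)$ required in both statements.

\medskip
\noindent\textbf{Convention on parameters.}
For the rest of the paper, $X$, $Z$, $X_I$, $\cN_I$, and $\cC_I$ stand for their products with~$B$,
and $\om$ stands for the whole family.
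Maps between these spaces preserve~$t$.
Tangent vectors, forms, connections, and~$\nd$ are taken along the slices on which $t$ is constant.
Smoothness and all topological notions refer to the products.
Since we never assume that a stratum is compact, the parameter needs no separate argument.

\section{Deformations of symplectic forms near a stratum}
\label{deform_sec}

\subsection{The key statement}

An orthogonal tube can be turned into a model by changing the symplectic form.
If the stratum has codimension~2 in the sheets, it is enough to change the tube.

\begin{prp}\label{deform_prp}
Let $\om$ be positive, $I\in\cI$, and $\Psi\colon D\to X$ be an orthogonal tube along~$X_I$.
Let $\wh\om$ be the standard form of compatible Hermitian structures over~$X_I$.
Suppose that $\Psi^*\om=\wh\om$ near a closed subset $F\subset X_I$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{cut_it}
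Let $Y\subset X$ be a closed set such that $Y\cap X_I\subset F$ and $X_k\subset Y$
for all $k\notin I$.
Then there is a 1-form $\mu$ on~$X$, with support disjoint from~$Y$, such that
$\om+\tau\,\nd\mu$ is a positive symplectic structure for all $\tau\in[0,1]$ and
$\Psi^*(\om+\nd\mu)=\wh\om$ near~$X_I$.
\item\label{moser_it}
If $|I|=e+1$, there is a tube $\Psi'$ along~$X_I$ such that $\Psi'^*\om=\wh\om$ and
$\Psi'=\Psi$ near~$F$.
\end{enumerate}
\end{prp}

\subsection{Linear algebra and a cutoff function}

\begin{lmm}\label{lin_lmm}
Let $L_1,\ldots,L_m$ be oriented planes and $\Om$ be a 2-form on $L_1\oplus\ldots\oplus L_m$.
Suppose that on the sum of any subcollection, $\Om$ is symplectic and induces
the direct sum orientation.
Let $\Om_i$ be the pullback of $\Om|_{L_i}$ by the projection to~$L_i$, and let
$\Om^\bullet=\sum_i\Om_i$.
Then $(1-s)\Om+s\Om^\bullet$ is nondegenerate for all $s\in[0,1]$.
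\end{lmm}

\begin{proof}
Since $\Om_i\wedge\Om_i=0$,
\[\big((1-s)\Om+s\Om^\bullet\big)^m
=\sum_{P\subset[m]}\frac{m!}{(m-|P|)!}\,(1-s)^{m-|P|}s^{|P|}\;
\Om^{m-|P|}\wedge\bigwedge_{i\in P}\Om_i.\]
In the term indexed by~$P$, only the restriction of $\Om$ to $\bigoplus_{i\notin P}L_i$ contributes.
By the hypothesis, the wedge product in this term is a positive volume form.
The coefficients are nonnegative and not all zero.
\end{proof}

\begin{lmm}\label{cutoff_lmm}
Let $\cN\to V$ be a vector bundle with a fiber metric and a Riemannian metric on its total space.
For every neighborhood $O$ of~$V$ in~$\cN$ and continuous $\delta\colon V\to(0,\infty)$,
there is a smooth function $\chi\colon\cN\to[0,1]$ such that
\[\chi=1~\text{near }V,\qquad\supp\chi\subset O,\qquad
|v|\,|\nd_v\chi|\le\delta(\pi(v))\quad\text{for all }v\in\cN.\]
\end{lmm}

\begin{proof}
Let $(\phi_n)_{n\ge1}$ be a locally finite partition of unity on~$V$ with compact supports.
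Let $\beta\colon[-\infty,\infty)\to[0,1]$ be smooth, equal to~1 on $[-\infty,-2]$, and
equal to~0 on $[-1,\infty)$.
For $\ve_n>0$, set
\[\chi_n(v)=\phi_n(\pi(v))\,\beta\big(\ve_n\ln|v|\big).\]
This function equals $\phi_n\circ\pi$ near~$V$ and vanishes for $|v|\ge\exp(-1/\ve_n)$.
The differential of $|v|$ is bounded on the part of $\{0<|v|\le1\}$ over~$\supp\phi_n$. Hence
\[|v|\,|\nd_v\chi_n|\le C_n\big(\exp(-1/\ve_n)+\ve_n\big),\]
with $C_n$ independent of~$\ve_n$.
Take $\ve_n$ so small that $\supp\chi_n\subset O$ and the right side is at most
$2^{-n}\min_{\supp\phi_n}\delta$.
Then $\chi=\sum_n\chi_n$ has the required properties.
\end{proof}

\subsection{Proof of Proposition~\ref{deform_prp}}
\label{deformpf_subs}

Shrink $D$ so that it is preserved by the maps $m_s(v)=sv$ with $s\in[0,1]$. Define
\[\varpi=\wh\om-\Psi^*\om,\qquad
\sigma_v(\xi)=\int_0^1\varpi_{sv}\big(v,\nd m_s(\xi)\big)\,\nd s,\]
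where $v$ is also viewed as a vertical tangent vector.
The maps $m_s$ preserve the strata of~$\cC_I$, so $\sigma$ is a smooth 1-form on~$D$.
The form $\varpi$ is closed and pulls back to zero on~$X_I$.
The homotopy formula therefore gives $\nd\sigma=\varpi$.
By its definition, $\sigma$ vanishes near~$F$ and $|\sigma_v|=O(|v|)$ locally uniformly.

Let $\Theta_s=\Psi^*\om+s\,\nd\sigma=(1-s)\Psi^*\om+s\,\wh\om$.
The tube is orthogonal and the Hermitian structures are compatible. So at the points of~$X_I$,
\begin{equation}\label{segment_e}
\Theta_s=\om|_{X_I}\oplus\big((1-s)\Om+s\Om^\bullet\big)
\qquad\text{on}\quad TX_I\oplus\cN_{I;J}
\end{equation}
for every stratum $\cN_{I;J}$ of~$\cC_I$.
By~\eqref{pos_e} and Lemma~\ref{lin_lmm}, these forms are nondegenerate.
Since $[0,1]$ is compact, we can shrink $D$ so that $\Theta_s$ is nondegenerate on
every stratum of~$D$ for all $s\in[0,1]$.

\medskip
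\noindent\ref{cut_it}
The set $\supp\sigma\cap\Psi^{-1}(Y)$ is closed in~$D$ and misses~$X_I$,
because $Y\cap X_I\subset F$. Remove it from~$D$.
Choose a closed subset $Q$ of~$\cC_I$, containing a neighborhood of~$X_I$,
such that $Q\subset D\cap\{|v|\le1\}$ and $\Psi(Q)$ is closed in~$X$.
For example, take $Q=Q_1\cap\Psi^{-1}(Q_2)$, where $Q_1\subset D\cap\{|v|\le1\}$ and
$Q_2\subset\Psi(D)$ are closures of small neighborhoods of~$X_I$ in $\cC_I$ and in~$X^I$.

The projection $Q\to X_I$ is proper, nondegeneracy is an open condition, and $|\sigma_v|=O(|v|)$.
Hence there is a continuous $\delta\colon X_I\to(0,\infty)$ such that
$\Theta_s|_v+\alpha\wedge\sigma_v$ is nondegenerate on every stratum through~$v$ whenever
\[v\in Q,\qquad s\in[0,1],\qquad \alpha\in T_v^*\cN_I,\qquad |v|\,|\alpha|\le\delta(\pi(v)).\]
Let $\chi$ be given by Lemma~\ref{cutoff_lmm} for this~$\delta$ and a neighborhood
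$O\subset\cN_I$ of~$X_I$ with $O\cap\cC_I\subset Q$.
Set $\mu=(\Psi^{-1})^*(\chi\sigma)$.
Its support is closed in~$X$ and lies in $\Psi(D)-Y$.
The latter set is open in~$X$, since $Y$ contains every $X_k$ with $k\notin I$.
Thus $\mu$ extends by zero to~$X$. For $v\in Q$,
\[\Psi^*(\om+\tau\,\nd\mu)\big|_v=\Theta_{\tau\chi(v)}\big|_v+\tau\,\nd_v\chi\wedge\sigma_v.\]
So $\om+\tau\,\nd\mu$ is nondegenerate on the strata $X_J$ with $J\subset I$.
The other strata lie in~$Y$, where nothing has changed.
These symplectic structures are positive because they form a path starting at~$\om$.
Near~$X_I$, we have $\chi=1$ and so $\Psi^*(\om+\nd\mu)=\wh\om$.

\medskip
\noindent\ref{moser_it}
The cone $\cC_I$ now consists of one rank~2 bundle, or of two that meet only in~$X_I$.
We treat each separately.
In~\eqref{segment_e}, $\Om=\Om^\bullet$.
Thus $\varpi$ vanishes at the points of~$X_I$, and $|\sigma_v|=O(|v|^2)$.
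Define vector fields $\xi_s$ by $\Theta_s(\xi_s,\cdot)=-\sigma$.
They vanish to second order along~$X_I$ and identically near~$F$.
Their flow $\psi_s$ therefore exists near $X_I$ for $s\in[0,1]$.
It is the identity to first order along~$X_I$ and is the identity near~$F$. Since
\[\frac{\nd}{\nd s}\psi_s^*\Theta_s=\psi_s^*(-\nd\sigma+\nd\sigma)=0,\]
we have $\psi_1^*\wh\om=\Psi^*\om$. Take $\Psi'=\Psi\circ\psi_1^{-1}$.\qed

\section{A relative tubular neighborhood theorem}
\label{tube_sec}

The next statement supplies the tubes to which Proposition~\ref{deform_prp} will be applied.

\begin{prp}\label{tube_prp}
Let $I\in\cI$, let $F\subset X_I$ be closed, and let $\Psi_0$ be an orthogonal tube along
a neighborhood $U$ of~$F$ in~$X_I$; the sets $F$ and $U$ may be empty.
Then there is an orthogonal tube along~$X_I$ that equals $\Psi_0$ near~$F$.
\end{prp}

\subsection{Two standard lemmas}

\begin{lmm}\label{inj_lmm}
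Let $f\colon M\to M'$ be a continuous map of metric spaces and $F\subset M$.
If $f|_F$ is a topological embedding and $f$ is injective near each point of~$F$,
then $f$ is injective on a neighborhood of~$F$.
\end{lmm}

\begin{proof}
For $x\in F$, choose $a_x>0$ so that $f$ is injective on the ball of radius $2a_x$ about~$x$.
Choose $b_x\in(0,a_x]$ so that $\dist(x,x')<a_x$ for all $x'\in F$ with $\dist(f(x),f(x'))<2b_x$.
Let $O_x$ be the set of~$y$ with $\dist(x,y)<b_x$ and $\dist(f(x),f(y))<b_x$.
Suppose $y\in O_x$, $y'\in O_{x'}$, and $f(y)=f(y')$, where $b_{x'}\le b_x$.
Then $\dist(x,x')<a_x$. So $y$ and $y'$ are within $2a_x$ of~$x$, and $y=y'$.
\end{proof}

\begin{lmm}\label{ext_lmm}
Let $\{V_j\}$ be a transverse collection in a manifold~$M$.
If a map $f$ from $\bigcup_jV_j$ to a Euclidean space is smooth on each~$V_j$,
then it extends smoothly to~$M$.
\end{lmm}

\begin{proof}
By a partition of unity, it suffices to work in a product chart in which $V_j=\{z_j=0\}$.
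Let $p_P$ be the projection that sets $z_j=0$ for all $j\in P$.
Then $\sum_{P\neq\emptyset}(-1)^{|P|+1}f\circ p_P$ is smooth.
On~$V_j$, the terms indexed by $P$ and $P\cup j$ cancel for nonempty $P\not\ni j$.
The remaining term is~$f$.
\end{proof}

\subsection{Proof of Proposition~\ref{tube_prp}}

Embed $X_I$ into some~$\R^n$, with a smooth retraction $r_0$ from a neighborhood.
Embed each $L_i$ as a subbundle of $X_I\times\R^n$, with orthogonal projections
$P_i(x)\colon\R^n\to L_i|_x$.
Then $\cN_I$ is a submanifold of $E=\R^n\times(\R^n)^I$, and
\[r\big(y,(v_i)_{i\in I}\big)=\big(r_0(y),(P_i(r_0(y))v_i)_{i\in I}\big)\]
retracts a neighborhood of $\cN_I$ onto~$\cN_I$.
Where defined, $r$ takes the linear subspace $E_J=\{v_j=0~\text{for all}~j\in J\}$ to~$\cN_{I;J}$.
These choices are made independently of~$t$, and $E$ is then multiplied by~$B$ like the other spaces.

Call a smooth map $f$ from an open subset of $X^I$ to~$E$ \textsf{adapted} if, on its domain,
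\[f(X_J)\subset E_J~~\text{for all strata $X_J$ with $J\subset I$},\qquad
f|_{X_I}=\id,\qquad \nd f=\theta^{-1}~\text{along}~X_I,\]
with $\theta$ as in~\eqref{theta_e}.
The inverse of an orthogonal tube is adapted.
If $f$ and $f'$ are adapted and $\eta$ is a smooth function, then $r\circ f$ and
$\eta f'+(1-\eta)f$ are adapted where defined.

We first construct an adapted map $f$ on all of~$X^I$.
For $i\in I$, choose a smooth map $X_{I-i}\to E_{I-i}$ with the required values and
differential along~$X_I$.
Locally one can take it to be affine in the normal coordinates, and a partition of unity
patches these choices.
Now extend over the remaining strata~$X_J$, $J\subset I$, in order of decreasing~$|J|$.
At each step, $f$ is already defined on the transverse collection $\{X_{J\cup j}\}_{j\in I-J}$
and takes values in~$E_J$.
Lemma~\ref{ext_lmm} extends it to a map $X_J\to E_J$.
The differential along~$X_I$ is still~$\theta^{-1}$, because the spaces $TX_{I-i}$ with $i\in I-J$
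span $TX_J$ there.

Choose $\eta_0\colon X_I\to[0,1]$ smooth, supported in~$U$, and equal to~1 near~$F$. Set
\[\eta=\eta_0\circ\pi\circ r\circ f,\qquad
\Phi=r\circ\big(\eta\,\Psi_0^{-1}+(1-\eta)f\big).\]
The map $\Phi$ is defined and adapted on a neighborhood of~$X_I$ in~$X^I$.
It takes each $X_J$ to~$\cN_{I;J}$ and equals $\Psi_0^{-1}$ near~$F$.
By the Inverse Function Theorem and Lemma~\ref{inj_lmm}, it restricts to a diffeomorphism
between neighborhoods of~$X_I$ in $X_J$ and in~$\cN_{I;J}$, for each stratum with $J\subset I$.
By injectivity, the inverses for nested strata agree near~$X_I$.
They thus define a map $\Psi$ on a neighborhood of $X_I$ in~$\cC_I$, with $\Phi\circ\Psi=\id$.
It satisfies~\ref{T2}, has differential~$\theta$ along~$X_I$, and equals $\Psi_0$ near~$F$.
It satisfies~\ref{T1} because $\Psi$ takes $\cN_{I;i}$ to~$X_i$ and $\Phi$ takes $X_i$
to~$\cN_{I;i}$.\qed

\section{Proof of Theorem~\ref{main_thm}}
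\label{pf_sec}

We introduce the germ version of a regularization and deduce the theorem from
two propositions about it.
They are proved in Sections~\ref{extend_subs} and~\ref{domain_subs}.

\subsection{Coherent systems of germs}
\label{coh_subs}

For models $\cR$ and $\cR'$ along neighborhoods of a point $x$ in~$X_I$,
write $\cR\sim_x\cR'$ if their Hermitian structures agree near $x$ in~$X_I$ and
their tubes agree near $x$ in~$\cC_I$.

Let $\cR$ be a model along $U\subset X_I$ with tube $\Psi\colon D\to X$, and let $J\subset I$
be in~$\cI$.
For $j\in J$, pull back the Hermitian structure of $L_j$ to $D\cap\cN_{I;J}$ and
transport it to $X_J\cap\Psi(D)$ by~$\fD_J\Psi$.
Let $\cR^J$ consist of these structures and of the map $\Psi\circ(\fD_J\Psi)^{-1}$,
on the open subset of $\cC_J$ where it is defined.
We call $\cR^J$ the \textsf{induced model}.
Its germ at $x\in U$ depends only on the germ of $\cR$ at~$x$, and $\cR^I=\cR$.

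\begin{lmm}\label{induced_lmm}
The tuple $\cR^J$ is a model along $X_J\cap\Psi(D)$.
If $J'\subset J$ is in~$\cI$, then $(\cR^J)^{J'}\sim_x\cR^{J'}$ for all $x\in U$.
\end{lmm}

\begin{proof}
Identify $\Psi(D)$ with $D$ by~$\Psi$, and identify $\cN_J$ over $X_J\cap\Psi(D)$ with
the bundle $(u,w)\mapsto u$ by~$\fD_J\Psi$.
Then $\om$ is the form~\eqref{std_e}, the tube of $\cR^J$ is the identity map, and
its Hermitian structures are pulled back from~$X_I$.
The first term of~\eqref{std_e} and the terms with $i\notin J$ add up to the pullback
of $\om|_{X_J}$ by $(u,w)\mapsto u$.
For $j\in J$, the form $\lambda_j$ is also the 1-form of the pulled-back Hermitian structure.
So~\eqref{std_e} is the standard form of~$\cR^J$, which proves the first claim.
Under the same identifications, both $(\cR^J)^{J'}$ and $\cR^{J'}$ consist of
the identity map and the structures pulled back from~$X_I$.
\end{proof}

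\begin{dfn}\label{coh_dfn}
A \textsf{coherent system} for~$\om$ over a closed set $A\subset X$ consists of
a model $\cR_I$ along a neighborhood of $A\cap X_I$ in~$X_I$ for each $I\in\cI$, such that
\[\cR_J\sim_x(\cR_I)^J\qquad\text{for all $J\subset I$ in $\cI$ and all $x\in A\cap X_I$.}\]
It is \textsf{complete} if $A$ contains $X_I$ for every $I\in\cI$.
\end{dfn}

\begin{prp}\label{step_prp}
Let $\om$ be positive and $(\cR_J)_{J\in\cI}$ be a coherent system for~$\om$ over~$A$.
Suppose $I\in\cI$ and $X_{I\cup k}\subset A$ for all $k\notin I$.
Then there are
\begin{itemize}[leftmargin=*]
\item a 1-form $\mu$, with support disjoint from $A\cup Z$, such that $\om+\tau\,\nd\mu$ is
a positive symplectic structure for all $\tau\in[0,1]$, and
\item a coherent system for $\om+\nd\mu$ over $A\cup X_I$ that has the same germs as
$(\cR_J)_{J\in\cI}$ at the points of~$A$.
\end{itemize}
\end{prp}

\begin{prp}\label{domain_prp}
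A complete coherent system becomes a regularization when its tubes are restricted to
suitable domains.
These can be chosen inside any given neighborhoods of the zero sections $X_I\subset\cC_I$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
By \ref{R1} and~\ref{R2}, the family $(\fR_t)$ gives a coherent system over
the closed set $A_0=\{t\in B_0\}$.
List the elements $I_1,\ldots,I_m$ of~$\cI$ in order of nonincreasing cardinality.
Apply Proposition~\ref{step_prp} to them in turn, starting from~$A_0$ and updating $\om$ each time.
This produces 1-forms $\mu_1,\ldots,\mu_m$ with supports disjoint from $A_0\cup Z$.
It also produces a complete coherent system for $\om+\nd\mu_1+\ldots+\nd\mu_m$ with
the original germs at the points of~$A_0$.

Choose smooth functions $\kappa_l\colon[0,1]\to[0,1]$ equal to~0 on $[0,\frac{l-1}m]$ and
to~1 on $[\frac lm,1]$.
Then $\mu_{\cdot,\tau}=\sum_l\kappa_l(\tau)\mu_l$ runs through the $m$ deformations one after another
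and has the required properties.

The new and the given Hermitian structures agree for $t\in B_0$.
The new and the given tubes along $X_I$ are both defined and equal on a neighborhood $W_I$
of $A_0\cap X_I$ in~$\cC_I$.
Proposition~\ref{domain_prp}, applied with the neighborhoods $W_I\cup\{t\notin B_0\}$,
yields~$(\wt\fR_t)_{t\in B}$.
\end{proof}

\subsection{Extending coherent systems}
\label{extend_subs}

\begin{lmm}\label{glue_lmm}
Let $J\in\cI$, and let $\cR_1$ and $\cR_2$ be models along neighborhoods of closed sets
$F_1,F_2\subset X_J$, with $\cR_1\sim_x\cR_2$ for all $x\in F_1\cap F_2$.
Then there is a model along a neighborhood of $F_1\cup F_2$ that has the germ of $\cR_k$
at every point of~$F_k$, for $k=1,2$.
\end{lmm}

\begin{proof}
The tubes $\Psi_k\colon D_k\to X$ agree on a neighborhood $W\subset D_1\cap D_2$ of $F_1\cap F_2$.
The closed sets $F_1-W$ and $F_2-W$ are disjoint, so they have disjoint neighborhoods
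$O_k\subset D_k$.
Set $\Psi=\Psi_k$ on $W\cup O_k$.
Glue the Hermitian structures in the same way, using open subsets of~$X_J$.
By Lemma~\ref{inj_lmm}, $\Psi$ is injective near $F_1\cup F_2$.
The other requirements on a model are local and hold near each point of $F_1\cup F_2$.
Take a neighborhood $D$ of $F_1\cup F_2$ on which all of them hold, and
restrict to its part lying over $D\cap X_J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step_prp}]
Let $F=A\cap X_I$.
Choose compatible Hermitian structures over $X_I$ that agree with those of $\cR_I$ near~$F$.
To do so, extend the metrics by a partition of unity, rescale them to have
area forms~$\Om|_{L_i}$, and extend the connections by another partition of unity.
By Proposition~\ref{tube_prp}, there is an orthogonal tube $\Psi$ along~$X_I$ that agrees with
the tube of $\cR_I$ near~$F$.
In particular, $\Psi^*\om=\wh\om$ near~$F$.

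If $|I|=e+1$, set $\mu=0$ and apply Proposition~\ref{deform_prp}\ref{moser_it}.
Otherwise $Z\cap X_I=\emptyset$, and we apply Proposition~\ref{deform_prp}\ref{cut_it} with
\[Y=A\cup Z\cup\bigcup_{k\notin I}X_k,\]
which meets $X_I$ exactly in~$F$.
In both cases, we obtain $\mu$ as required and a model $\cR$ for $\om+\nd\mu$ along all of~$X_I$,
with $\cR\sim_x\cR_I$ for $x\in F$.
Since $\mu$ vanishes near~$A$, each $\cR_J$ is a model for $\om+\nd\mu$ after it is restricted to
a smaller neighborhood of $A\cap X_J$.

If $J\not\subset I$, then $X_J\cap X_I\subset A$, and we set $\cR_J'=\cR_J$.
If $J\subset I$, then
\[\cR_J\sim_x(\cR_I)^J\sim_x\cR^J\qquad\text{for all }x\in F.\]
Lemma~\ref{glue_lmm} then gives a model $\cR_J'$ with the germs of $\cR_J$ on $A\cap X_J$
and the germs of $\cR^J$ on~$X_I$.

The system $(\cR_J')_{J\in\cI}$ is coherent at the points of~$A$, where no germ has changed.
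A point $x\in X_I-A$ lies only on strata $X_J$ with $J\subset I$.
For $J'\subset J\subset I$ in~$\cI$, Lemma~\ref{induced_lmm} gives
\[(\cR_J')^{J'}\sim_x(\cR^J)^{J'}\sim_x\cR^{J'}\sim_x\cR_{J'}'.\]
So the system is coherent at $x$ as well.
\end{proof}

\subsection{From coherent systems to regularizations}
\label{domain_subs}

Fix a complete coherent system $(\cR_I)_{I\in\cI}$.
Coherence says that \ref{R1} and~\ref{R2} hold near every point of~$X_I$.
We can thus choose neighborhoods $G_I\subset D_I$ of~$X_I$ such that,
for all $J\subset I$ in~$\cI$, condition~\ref{R1} holds over $G_I\cap\cN_{I;J}$ and
the two sides of~\ref{R2} are defined and equal on $G_I\cap\cN_{I;K}$.
It remains to arrange~\ref{R3}.
If the strata are compact, polydisk bundles of one small radius suffice.
In general, we need a radius that is constant along the fibers of all tubes.

Call a continuous function $f\colon X\to\R$ \textsf{controlled} if, for every $J\in\cI$,
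\[f\circ\Psi_J=f\circ\pi\qquad\text{on a neighborhood of $X_J$ in $\cC_J$.}\]
This can be checked near each point of~$X_J$.
Hence locally finite sums of controlled functions are controlled.

\begin{lmm}\label{proper_lmm}
There is a proper controlled function $h\colon X\to[0,\infty)$.
\end{lmm}

\begin{proof}
We first show that each $x\in X$ has a controlled function $f\colon X\to[0,1]$ that equals~1 near~$x$
and has arbitrarily small compact support.
Let $I=\{i:x\in X_i\}$.
If $|I|=e$, any bump function supported away from the strata $X_J$ with $J\in\cI$ will do.
Otherwise, $O=\Psi_I(G_I)-\bigcup_{k\notin I}X_k$ is a neighborhood of $x$ in~$X$. Define
\[f\big(\Psi_I(v)\big)=\phi(\pi(v))\prod_{i\in I}\gamma\big(\rho_{I;i}(v_i)\big),\]
where $\phi$ and $\gamma$ are bump functions equal to~1 near $x\in X_I$ and near $0\in\R$.
If their supports are small, $f$ has compact support in~$O$, and we extend it by zero.

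Let $y\in X_J$ with $J\in\cI$.
If $y\notin\supp f$, then $f\circ\Psi_J$ and $f\circ\pi$ both vanish near~$y$.
If $y\in\supp f$, then $J\subset I$.
Every vector $v'\in\cC_J$ near~$y$ is then $\fD_J\Psi_I(u,w)$ for some $(u,w)\in G_I$ with $w$ small.
By~\ref{R2},
\[\Psi_J(v')=\Psi_I(u,w),\qquad\pi(v')=\Psi_I(u,0).\]
The function $f$ takes the same value at these two points, since $\gamma=1$ near~0.
So $f$ is controlled.

Using a compact exhaustion of~$X$, choose such functions $f_1,f_2,\ldots$ with locally finite
supports so that the sets $\{f_n=1\}$ cover~$X$.
Then $h=\sum_n nf_n$ is controlled.
It is proper because $\{h\le n\}\subset\supp f_1\cup\ldots\cup\supp f_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{domain_prp}]
Let $h$ be as in Lemma~\ref{proper_lmm}.
Shrink each $G_I$ so that it lies in the given neighborhood of~$X_I$ and
$h\circ\Psi_I=h\circ\pi$ on~$G_I$.
For a continuous function $g\colon[0,\infty)\to(0,\infty)$, let $\ve=g\circ h$ and
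\[D_I'=\big\{v\in\cC_I:\rho_{I;i}(v_i)<\ve(\pi(v))~\text{for all}~i\in I\big\}.\]
The sets $X_I\cap\{h\le n\}$ are compact.
Taking $g$ small enough on each interval $[n-1,n]$ therefore ensures that $D_I'\subset G_I$
for all $I\in\cI$.

We check~\ref{R3} for these domains.
Let $K\subset J\subset I$ and $v=(u,w)\in\cN_{I;K}$ be as there.
If $u\notin D_I'$, then $v\notin D_I'$, as required.
Suppose $u\in D_I'$.
The vector $\fD_J\Psi_I(v)$ lies in the fiber of $\cC_J$ over~$\Psi_I(u)$.
Since $u\in G_I$, its components have the same norms as the~$w_j$, and
\[\ve\big(\Psi_I(u)\big)=\ve\big(\pi(v)\big).\]
Thus $\fD_J\Psi_I(v)\in D_J'$ if and only if $\rho_{I;j}(w_j)<\ve(\pi(v))$ for all $j\in J$,
that is, if and only if $v\in D_I'$.
Conditions \ref{R1} and~\ref{R2} hold because $D_I'\subset G_I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} S.~Bai and S.~Haney,
\emph{On intrinsic homological mirror symmetry for toric degenerations}, arXiv:2609.21720.

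\bibitem{BLM} H.~Bursztyn, H.~Lima, and E.~Meinrenken,
\emph{Splitting theorems for Poisson and related structures},
J.~Reine Angew.\ Math.\ 754 (2019), 281--312.

\bibitem{TMZ} M.~Farajzadeh Tehrani, M.~McLean, and A.~Zinger,
\emph{Normal crossings singularities for symplectic topology},
Adv.\ Math.\ 339 (2018), 672--748; arXiv:1410.0609.

\bibitem{TMZsum} M.~Farajzadeh Tehrani, M.~McLean, and A.~Zinger,
\emph{The smoothability of normal crossings symplectic varieties}, arXiv:1410.2573.

\bibitem{TMZ2} M.~Farajzadeh Tehrani, M.~McLean, and A.~Zinger,
\emph{Normal crossings singularities for symplectic topology,~II}, arXiv:1908.09390.

\bibitem{GP} S.~Ganatra and D.~Pomerleano,
\emph{Symplectic cohomology rings of affine varieties in the topological limit}, arXiv:1811.03609.

\bibitem{Gf} R.~Gompf, \emph{A new construction of symplectic manifolds},
Ann.\ of Math.\ 142 (1995), 527--595.

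\bibitem{Gu} R.~Guadagni, \emph{Symplectic neighborhood of crossing divisors}, arXiv:1611.02363.

\bibitem{KTZ} Y.~Karshon, S.~Tukachinsky, and Y.~Zimhony,
\emph{Weinstein neighbourhood theorems for stratified subspaces}, arXiv:2507.04897.

\bibitem{Ma} J.~Mather, \emph{Notes on topological stability},
Bull.\ Amer.\ Math.\ Soc.\ 49 (2012), 475--506.

\bibitem{Mc} M.~McLean, \emph{The growth rate of symplectic homology and affine varieties},
Geom.\ Funct.\ Anal.\ 22 (2012), 369--442; arXiv:1011.2542.

\bibitem{Mo} J.~Moser, \emph{On the volume elements on a manifold},
Trans.\ Amer.\ Math.\ Soc.\ 120 (1965), 286--294.

\bibitem{Ve} A.~Verona, \emph{Stratified Mappings: Structure and Triangulability},
Lecture Notes in Math.\ 1102, Springer, 1984.

\bibitem{We} A.~Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds},
Adv.\ Math.\ 6 (1971), 329--346.

\bibitem{Zi} Y.~Zimhony,
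\emph{Commutative control data for smoothly locally trivial stratified spaces}, arXiv:2310.19371.

\end{thebibliography}

\end{document}
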